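\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Rounding Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We show that relativistic $N$-body phase space, together with its Lorentz-invariant measure, is a round sphere. For arbitrary masses and any spacetime dimension $d\ge3$, we construct a measure-preserving homeomorphism onto the sphere that commutes with rotations and with relabelings of the particles. This gives a fully symmetric metric whose volume element is exactly that of phase space. The construction rests on a formula that writes the relativistic measure as a positive mixture of non-relativistic ones. In four dimensions, the same formula yields an exactly flat event generator that accepts at least half of its trials, for any masses and multiplicity.
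\end{abstract}

\maketitle

Relativistic phase space comes with a topology, a measure and a symmetry group. The topology decides which events are neighbors, the measure converts amplitudes into rates, and the symmetry says that neither the orientation of the axes nor the labeling of identical particles matters. For non-relativistic particles of equal mass, all three are those of a round sphere. For relativistic particles, the coordinates in use give up at least one of them.

In this Letter, we construct coordinates that keep all three. They exist for all masses, including zero, and they cover soft and collinear configurations.

Our starting point is the work of Larkoski and Melia~\cite{LM}. Building on Refs.~\cite{CM,HM}, they factorized massless phase space in four dimensions into a simplex and a sphere, $\Delta_{N-1}\times S^{2N-3}$, and gave it a metric with the correct volume element. That metric was developed into a distance between collider events~\cite{Cai} and has been used in a search by CMS~\cite{CMS}. It singles out an axis, and its sphere coordinates single out a particle. The factorization also holds only up to a set of measure zero: the product has a boundary, whereas phase space is topologically $S^{3N-4}$~\cite{Batson}.

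The closest earlier work is that of Craig, Henning, Larkoski and Valenzuela Lombera~\cite{Craig}. They map phase space with fixed masses homeomorphically onto the sphere by normalizing the vector of all spatial momenta, and use the angle on that sphere as a distance. This map is global and symmetric, but it does not preserve the measure. Its Jacobian, recalled below, is unbounded as soon as one particle is massless. The RAMBO map~\cite{RAMBO}, recently used for generative models~\cite{Bogorad}, is symmetric and yields the flat measure, but it has four redundant coordinates and is flat only for massless particles.

General theorems supply part of what we want. The theorem of Oxtoby and Ulam~\cite{OU} gives a measure-preserving homeomorphism, with no formula and no symmetry. Moser's method~\cite{Moser} can be made symmetric, but it needs a smooth density, which excludes massless particles. We too use a flow. What is new is a formula for its velocity, and a proof that it stays invertible through the soft singularities.

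The formula behind the flow also applies to Monte Carlo generation. The massive versions of RAMBO and MAMBO~\cite{RAMBO,MAMBO} produce weighted events, and the unweighting efficiency of MAMBO has been reported to fall from about $30\%$ at $N\sim30$ to $6\%$ at $N\sim120$~\cite{GW}. Rescattering methods~\cite{Meres} become flat only in the limit of many steps. We obtain an exact generator with a lower bound on its efficiency that is uniform in $N$ and in the masses.

Let $\Pi_N$ be the phase space of $N\ge3$ particles with masses $m_i\ge0$ and total energy $Q>\sum_im_i$, in $n=d-1\ge2$ spatial dimensions. In the center-of-mass frame, and omitting powers of $2\pi$, its measure is
\begin{equation}
d\Pi_N=\prod_{i=1}^N\frac{d^np_i}{2E_i}\,\delta^{(n)}\Big(\sum_ip_i\Big)\,\delta\Big(Q-\sum_iE_i\Big)\,,
\end{equation}
where $p_i\in\mathbb R^n$ and $E_i^2=m_i^2+|p_i|^2$. We write
\begin{equation}
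D=n(N-1)-1\,,\quad a=\frac{n-1}{2}\,,\quad b=a(N-1)\ge1\,.
\end{equation}
Let $V$ be the Euclidean space of tuples $y=(y_1,\dots,y_N)$ of vectors in $\mathbb R^n$ with $\sum_iy_i=0$. Let $S^D$ be its unit sphere and $d\Omega$ the uniform probability measure on it. We call an event {\it soft} if some massless particle has zero momentum.

Our main result is that the map $\Phi$ defined by Eq.~\eqref{eq:flow} below is a homeomorphism with
\begin{equation}\label{eq:main}
\Phi:\Pi_N\to S^D\,,\qquad \Phi_*\,d\Pi_N=\text{Vol}(\Pi_N)\,d\Omega\,.
\end{equation}
It commutes with $O(n)$ and with permutations of particles of equal mass. It is a diffeomorphism away from soft events, and so everywhere if all masses are positive. At soft events, no map satisfying Eq.~\eqref{eq:main} can be smooth.

We begin with the radial map of Ref.~\cite{Craig}. For $y\in S^D$, the total energy of $p=ry$ increases strictly with $r$ from $\sum_im_i$ to infinity, so it equals $Q$ at a single $r(y)$. Hence $p\mapsto\hat p=p/|p|$ is a symmetric homeomorphism onto $S^D$. It has a Lipschitz inverse and is a diffeomorphism away from soft events. In polar coordinates,
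\begin{equation}\label{eq:radial}
d\Pi_N\propto\frac{r^{D-1}\,d\Omega}{\prod_iE_i\;\sum_i|y_i|^2/E_i}\asymp\frac{d\Omega}{\prod_{i:\,m_i=0}|y_i|}\,.
\end{equation}
Here $\asymp$ means that the ratio is bounded above and below by positive constants, locally uniformly in $Q$.

Eq.~\eqref{eq:radial} already explains the exception at soft events. A ball of radius $\varepsilon$ about one has measure at least of order $\varepsilon^{D-1}$, while its image under a Lipschitz map has volume $O(\varepsilon^D)$. No measure-preserving homeomorphism can therefore be Lipschitz there.

The density in Eq.~\eqref{eq:radial} has a hidden structure. For $x$ in the simplex $\Delta=\{x_i>0,\ \sum_ix_i=1\}$, with flat measure $dx=\prod_idx_i\,\delta(1-\sum_ix_i)$, define
\begin{gather}
q_x(y)=\sum_i\frac{|y_i|^2}{x_i}\,,\qquad W(x)=\sum_i\frac{m_i^2}{x_i}\,,\\
\gamma_x(y)=\Big(N\prod_ix_i\Big)^{-n/2}q_x(y)^{-(D+1)/2}\,,\\
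w(x)=\big(Q^2-W(x)\big)_+^{b-1}\prod_ix_i^{a-1}\,.
\end{gather}
The subscript $+$ means that the factor is zero when $W\ge Q^2$. The form $q_x$ has determinant $(N\prod_ix_i)^{-n}$ on $V$, so $\gamma_x\,d\Omega$ is the distribution of the direction of a Gaussian vector with density $\propto e^{-q_x}$~\cite{Tyler}. Physically, it is the distribution of $\hat p$ for non-relativistic particles of masses $x_i$. We claim that for every continuous function $f$ on $S^D$,
\begin{equation}\label{eq:mix}
\int\! d\Pi_N\,f(\hat p)=\frac{\pi^b}{2^{N-1}\Gamma(b)}\int_\Delta\! dx\,w(x)\!\int\! d\Omega\,\gamma_xf\,.
\end{equation}
That is, the direction of a relativistic event is that of a non-relativistic event whose masses are drawn from $w$.

To prove this, take $f\ge0$, multiply the left side by $e^{-\beta Q}$ and integrate over $Q$. For each particle we use
\begin{equation}\label{eq:schw}
\frac{e^{-\beta E}}{2E}=\int_0^\infty\frac{ds}{2\sqrt\pi}\,s^{-3/2}\,e^{-E^2/s-\beta^2s/4}\,,
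\end{equation}
a Schwinger parametrization of the kind that represents thermal distributions as Gaussian mixtures~\cite{BN}. Put $\Sigma=\sum_is_i$ and $x_i=s_i/\Sigma$. The momentum integrals are Gaussian, and since $f$ is scale invariant they give $\pi^{(D+1)/2}(\prod_is_i/\Sigma)^{n/2}\int d\Omega\,\gamma_xf$. The Laplace transform is thus
\begin{align}
&\frac{\pi^{(D+1)/2}}{(2\sqrt\pi)^N}\int_\Delta dx\prod_ix_i^{a-1}\int d\Omega\,\gamma_xf\nonumber\\
&\qquad\times\int_0^\infty d\Sigma\;\Sigma^{b-3/2}\,e^{-W/\Sigma-\beta^2\Sigma/4}\,.\label{eq:lap}
\end{align}
We now insert
\begin{equation}\label{eq:gam}
\Sigma^be^{-W/\Sigma}=\frac{2}{\Gamma(b)}\int_0^\infty\! dQ\,Q\,(Q^2-W)_+^{b-1}e^{-Q^2/\Sigma}
\end{equation}
and apply Eq.~\eqref{eq:schw} with $E=Q$. The second line of Eq.~\eqref{eq:lap} becomes $(2\sqrt\pi/\Gamma(b))\int dQ\,e^{-\beta Q}(Q^2-W)_+^{b-1}$. All integrands are non-negative, so the integrals may be reordered.

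The two sides of Eq.~\eqref{eq:mix} therefore have the same finite Laplace transform, and agree for almost every $Q$. In particular, the last density in Eq.~\eqref{eq:radial} is integrable. Both sides are then continuous in $Q>\sum_im_i$ by dominated convergence, and Eq.~\eqref{eq:mix} follows.

The case $f=1$ is a Feynman parameter formula for the volume, and it can be checked independently. In the standard light-front variables $p_i^+=Qx_i$ and $p_{i\perp}=\sqrt{x_i}\,k_i$~\cite{BPP}, the remaining constraints are $\sum_i\sqrt{x_i}\,k_i=0$ and $\sum_i|k_i|^2=Q^2-W$. They define a sphere, and
\begin{equation}\label{eq:lc}
d\Pi_N=2^{-N}\,w(x)\,dx\;dS^{2b-1}\,.
\end{equation}
Integrating gives Eq.~\eqref{eq:mix} with $f=1$. For massless particles in $d=4$, $w$ is constant and Eq.~\eqref{eq:lc} is the product of Ref.~\cite{LM}. In Eq.~\eqref{eq:mix} the same weighted simplex appears without any choice of axis.

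We can now construct $\Phi$. When all the fictitious masses are equal, $\gamma_x=1$ and the sphere is uniformly populated. We therefore equalize them along the path
\begin{equation}
\sigma_i=(1-t)\,x_i+\frac tN\,,\qquad \ell_i=\frac{\dot\sigma_i}{\sigma_i}=\frac{1/N-x_i}{\sigma_i}\,,
\end{equation}
and abbreviate $q=q_\sigma(y)$. For fixed $x$, consider the linear flow $\dot y=Ay$, where $A$ acts on particle labels:
\begin{equation}
A_{ik}=\tfrac12\,(\delta_{ik}-\sigma_i)\,\ell_k\,.
\end{equation}
It preserves $V$ because $\sum_i\sigma_i=1$. It also preserves $q$, since
\begin{equation}
\dot q=\sum_i\frac{2y_i\cdot\dot y_i-\ell_i|y_i|^2}{\sigma_i}=-\sum_iy_i\cdot\sum_k\ell_ky_k=0\,.
\end{equation}
Being linear, it carries the normalized Gaussian at one time to that at any other, and so it transports $\gamma_\sigma\,d\Omega$.

To transport the mixture we average these velocities, as is done in flow matching~\cite{FM}. With $Z(Q)=\int_\Delta dx\,w$, let
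\begin{equation}\label{eq:avg}
\rho_t(y)=\frac1Z\int_\Delta dx\,w\,\gamma_\sigma(y)\,,\quad
\av{F}=\frac{\int_\Delta dx\,w\,\gamma_\sigma(y)\,F}{\int_\Delta dx\,w\,\gamma_\sigma(y)}\,,
\end{equation}
and let $B(t,y)=\av A$, which is invariant under rescaling $y$. The map is
\begin{equation}\label{eq:flow}
\boxed{\;\dot y=B(t,y)\,y\,,\quad y(0)=p\,,\quad\Phi(p)=\frac{y(1)}{|y(1)|}\;}
\end{equation}
where the initial condition is a limit $t\to0$. The matrix $B$ depends on $y$ only through the lengths $|y_i|$, and treats particles of equal mass alike. The claimed symmetries thus hold once $\Phi$ is shown to be well defined.

For $0<t\le1$ we have $\sigma_i\ge t/N$, so $B$ and $\rho_t>0$ are smooth. For a smooth, scale-invariant $f$, averaging the transport equation for $\gamma_\sigma$ over $x$ gives
\begin{equation}
\frac{d}{dt}\int d\Omega\,\rho_tf=\int d\Omega\,\rho_t\,\nabla f\cdot By\,.
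\end{equation}
This is the continuity equation for the flow induced on directions. Running that flow back from time $1$ to time $t>0$ gives a diffeomorphism $\Psi_t$ of $S^D$ that takes $d\Omega=\rho_1d\Omega$ to $\rho_t\,d\Omega$. By Eq.~\eqref{eq:mix} and dominated convergence, $\rho_t\,d\Omega$ tends weakly to the normalized phase space measure as $t\to0$.

The difficulty lies in this limit, because for massless particles $B$ is as large as $1/t$. We control it with four bounds. Let $|y|=1$, $t\le1/2$ and $\Lambda=\log(1/t)$. Set $u_i=\max(|y_i|^2,t)$ if $m_i=0$, and $u_i=1$ otherwise. Then
\begin{align}
\av{\sqrt q}&\le C\,,&\av q&\le C\Lambda\,,\label{eq:b1}\\
\av{\sigma_j}&\le C\sqrt{u_j}\,,&\av{\ell_j}&\le(1-\epsilon)/t\,.\label{eq:b2}
\end{align}
Here and below, $c$, $C$ and $\epsilon$ are positive constants depending only on $d$, $N$, $Q$ and the masses. The values of $c$ and $C$ may change from line to line.

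To establish these bounds, note that $1\le q\le N/t$, and split the support of $w$ into the $O(\Lambda)$ shells $R/2<q\le R$ with $R=1,2,4,\dots$. On a shell, a massless particle has $\sigma_i\ge\max(|y_i|^2/R,\,t/N)$, and a massive one has $x_i\ge m_i^2/Q^2$. In both cases $\sigma_i\ge\max(x_i/2,\,cu_i/R)$. Since $a-n/2=-1/2$,
\begin{equation}\label{eq:one}
\int_0^\infty\!\frac{x^{a-1}\,dx}{\max(x/2,\,cu_i/R)^{n/2}}=C\sqrt{R/u_i}\,.
\end{equation}
Cover the simplex by the $N$ regions $x_k\ge1/N$. In each, $x_k^{a-1}\sigma_k^{-n/2}$ is bounded, and we eliminate $x_k$ with the $\delta$-function. We also use $w\le C\prod_ix_i^{a-1}$, which holds because $b\ge1$. Applying Eq.~\eqref{eq:one} to the other $N-1$ variables and writing $U=\prod_iu_i^{-1/2}$, we find
\begin{equation}\label{eq:shell}
\int_{\rm shell}dx\,w\,\gamma_\sigma\le CR^{-\frac{D+1}2+\frac{N-1}2}\,U=CR^{-b}\,U\,.
\end{equation}
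Inserting a factor $\sigma_j$ improves this by $\sqrt{u_j}$. Indeed, if $j\ne k$ the $x_j$ integral becomes at most $C\int_0^1x^{-1/2}dx$, and if $j=k$ the factor $u_j^{-1/2}$ was absent to begin with.

For a matching lower bound, let $x^0_i=m_i/\sum_lm_l$. If all masses vanish, let $x^0$ instead be the vertex of the simplex that corresponds to the largest $|y_i|$. In either case $W(x^0)=(\sum_im_i)^2<Q^2$, with massless terms omitted from $W$, and $x_i^0>0$ only where $u_i\ge1/N$. Pick $k$ with $x_k^0\ge1/N$, and consider the box
\begin{equation}
\eta\,u_i\le x_i-x_i^0\le2\eta\,u_i\,,\qquad i\ne k\,.
\end{equation}
For a small constant $\eta$ it lies in the simplex, and on it $Q^2-W\ge c$. On the box we also have $x_i\asymp\sigma_i\asymp u_i$ for every $i$, and hence $q\le C$. Its volume is at least $c\prod_iu_i$, so
\begin{equation}\label{eq:box}
\int_{\rm box}dx\,w\,\gamma_\sigma\ge c\prod_iu_i^{a-n/2}=c\,U\,.
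\end{equation}

By Eqs.~\eqref{eq:shell} and \eqref{eq:box}, each shell has weight at most $CR^{-b}$ in the average $\av\cdot$. Summing over shells with $b\ge1$ gives the first three bounds. The same sum shows that the denominator in Eq.~\eqref{eq:avg} is at most $CU$, so the box has weight at least $c$. Now $\ell_j\le1/(N\sigma_j)\le1/t$ everywhere, while on the box $x_j\ge ct$ and so $N\sigma_j\ge(1+c)t$. This gives the fourth bound.

With these bounds we can take the limit. Since $|\ell_k|\le1/\sigma_k$,
\begin{equation}\label{eq:speed}
|Ay|\le C\sum_k\frac{|y_k|}{\sigma_k}\le C\sqrt{q/t}\,,
\end{equation}
and therefore $|By|\le C|y|/\sqrt t$ for all $y\neq0$. This is integrable in $t$. Every trajectory thus has a nonzero limit at $t=0$, and $\Psi_t$ converges uniformly to a continuous map $\Psi_0$. It is onto, as a uniform limit of surjections of a compact space, and it takes $d\Omega$ to the normalized phase space measure.

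We must still show that $\Psi_0$ is one-to-one. As in Nagumo's uniqueness criterion~\cite{Nagumo}, the idea is that two trajectories with a common origin separate too slowly to escape it. Suppose that $y(t)$ and $y'(t)$ have the same limiting direction, and rescale them so that both tend to the same unit vector $y^0$. Both lie within $C\sqrt t$ of $y^0$. We take $t$ small and now let the constants depend on $y^0$.

Let $J$ be the set of massless particles with $y^0_j=0$, and let $H$ be its complement. Within $C\sqrt t$ of $y^0$ we have $u_j\le Ct$ for $j\in J$, and $1/\sigma_k\le Cq$ for $k\in H$. Eqs.~\eqref{eq:b1} and \eqref{eq:b2} then give
\begin{align}
B_{ik}&=O(\Lambda)\,,&&k\in H\,,\nonumber\\
B_{ik}&=O(1/t)\,,&&k\in J\,,\\
B_{ik}&=\tfrac12\av{\ell_k}\,\delta_{ik}+O(t^{-1/2})\,,&&i,k\in J\,,\nonumber
\end{align}
where the last line uses $|\av{\sigma_i\ell_k}|\le N\av{\sigma_i}/t$. Put $L=\frac12-\frac\epsilon4$. Any solution of $\dot\xi=B(t,y(t))\,\xi+F$ obeys, for almost all small $t$,
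\begin{align}
\frac{d|\xi_J|}{dt}&\le\frac Lt\,|\xi_J|+C\Lambda|\xi|+|F|\,,\label{eq:J}\\
\frac{d|\xi_H|}{dt}&\le\frac{C_1}t\,|\xi_J|+C\Lambda|\xi|+|F|\,,\label{eq:H}
\end{align}
for some constant $C_1$.

We first apply Eq.~\eqref{eq:J} to $\xi=y$ with $F=0$. It gives $d(t^{-L}|y_J|)/dt\le C\Lambda t^{-L}$. Since $|y_J|\le C\sqrt t$ and $L<1/2$, the quantity $t^{-L}|y_J|$ vanishes at $t=0$. Integrating, we obtain the stronger estimate
\begin{equation}\label{eq:tube}
|y_J|\le C\,t\Lambda\,.
\end{equation}
The same holds for $y'$, and so for every point $z$ on the segment between $y$ and $y'$.

We next take $\xi=y-y'$, for which $F=[B(t,y)-B(t,y')]\,y'$. The gradient of $\av{Ay'}$ with respect to the point $z$ at which the average is taken is the covariance of $Ay'$ with $-\frac{D+1}2\nabla\log q_\sigma(z)$. Treating $J$ with Eq.~\eqref{eq:tube}, and $H$ with $1/\sigma_k\le Cq_\sigma(z)$, we have
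\begin{gather}
|\nabla\log q_\sigma(z)|\le\frac{2}{q_\sigma(z)}\sum_k\frac{|z_k|}{\sigma_k}\le C\Lambda\,,\nonumber\\
|Ay'|\le C\big(\Lambda+q_\sigma(z)\big)\,.
\end{gather}
By Eq.~\eqref{eq:b1}, then, $|F|\le C\Lambda^2|\xi|$.

Choose $\kappa>0$ so that $L'=L+\kappa C_1<1/2$, and let $\mathcal E=|\xi_J|+\kappa|\xi_H|$. Eqs.~\eqref{eq:J} and \eqref{eq:H} combine into $\dot{\mathcal E}\le(L'/t+C\Lambda^2)\,\mathcal E$. As $\Lambda^2$ is integrable, for $t_0<t$ we get
\begin{equation}
\mathcal E(t)\le C\,(t/t_0)^{L'}\,\mathcal E(t_0)\le C\,t^{L'}\,t_0^{1/2-L'}\,.
\end{equation}
Sending $t_0\to0$ shows that $y=y'$ at small $t$, and hence at all $t$.

Thus $\Psi_0$ is a continuous bijection of a compact space, and so a homeomorphism. Eq.~\eqref{eq:flow} has exactly one solution, and $\Phi(p)=\Psi_0^{-1}(\hat p)$ satisfies Eq.~\eqref{eq:main}.

Finally, near a point with $J$ empty, $1/\sigma_k\le Cq$ for every $k$. Each $y$-derivative of $\gamma_\sigma$ is then bounded by a constant times $\gamma_\sigma$, and $|A|\le Cq$. Every $y$-derivative of $B$ is therefore $O(\Lambda)$, which is integrable, and the flow from $t=0$ is a local diffeomorphism. This completes the proof.

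The averages in Eq.~\eqref{eq:avg} are simpler than their dimension suggests. The $x_i$ are coupled only through the three sums $\sum_ix_i$, $W$ and $q$. For $d\ge4$, write the $\delta$-function and $(Q^2-W)_+^{b-1}$ as inverse Laplace transforms, and $q^{-(D+1)/2}$ as a $\Gamma$-function integral. The integral over the simplex then factorizes into the one-dimensional integrals
\begin{equation}
\int_0^\infty dx_i\,x_i^{a-1}\sigma_i^{-n/2}\,e^{-\zeta x_i-\omega m_i^2/x_i-\lambda|y_i|^2/\sigma_i}\,,
\end{equation}
with $\ell_k$ and $\sigma_i$ inserted in at most two of them. Together with the integrals over $\zeta$, $\omega$ and $\lambda$, the velocity takes four nested integrations, whatever the multiplicity.

Pulling back the round metric gives a line element and a geodesic distance on phase space,
\begin{align}
ds^2&=\mathcal R^2\sum_i|d\Phi_i|^2\,,\\
\text{dist}(p,p')&=\mathcal R\arccos\sum_i\Phi_i(p)\cdot\Phi_i(p')\,,
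\end{align}
where $\mathcal R^D\,\text{Vol}(S^D)=\text{Vol}(\Pi_N)$. The volume element is exactly $d\Pi_N$, as in Refs.~\cite{LM,Cai}. The distance is continuous and symmetric under rotations and relabelings, as in Ref.~\cite{Craig}. Because $\Phi$ commutes with $O(n)$, the distance does not depend on which boost is used to reach the center-of-mass frame, and it is Lorentz invariant.

As with any angle on this sphere, minimizing over permutations of identical particles is a linear assignment problem, solvable in $O(N^3)$ steps. The $N!$ search that had to be approximated in Ref.~\cite{Cai} does not arise. Preservation of the measure adds that the spherical harmonics of $S^D$, composed with $\Phi$, form a complete orthonormal basis for $d\Pi_N$. They have the rotation and permutation quantum numbers of their non-relativistic counterparts. Unlike the Stiefel harmonics of Ref.~\cite{HM} they are not polynomials, but they exist for all masses and dimensions.

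We close with large multiplicity in $d=4$, where $w=(Q^2-W)_+^{\nu}$ with $\nu=N-2$. By Eq.~\eqref{eq:lc}, $w$ is the distribution of light-cone momentum fractions. For massless particles these are independent exponential variables divided by their sum. We show that, for any masses, $w$ is dominated by twice a distribution of this independent form.

Fix $\beta>0$ and draw independent $s_i>0$ with densities $\propto e^{-m_i^2/s-\beta^2s/4}$. Define $\Sigma$ and $x$ as before, and put $T=(Q^2-W(x))/\Sigma$. Accept the draw with probability
\begin{equation}\label{eq:acc}
(T/\nu)_+^{\nu}\,e^{\nu-T}\le1\,.
\end{equation}
The proposals have density $\propto\Sigma^{N-1}e^{-W/\Sigma-\beta^2\Sigma/4}$ in $(x,\Sigma)$. Multiplying by Eq.~\eqref{eq:acc} gives
\begin{equation}\label{eq:accd}
(e/\nu)^\nu\,w(x)\;\Sigma\,e^{-Q^2/\Sigma-\beta^2\Sigma/4}\,,
\end{equation}
so the accepted $x$ are distributed exactly according to $w$.

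To complete the event, draw centered Gaussian vectors $g_i\in\mathbb R^3$ with variance $x_i$ per component. Set $p_i=r\,(g_i-x_i\sum_kg_k)$, with $r$ fixed by energy conservation. The vectors in parentheses are distributed as the $g_i$ conditioned on $\sum_ig_i=0$, so their direction has density $\gamma_x$. By Eq.~\eqref{eq:mix}, the event is exactly flat on $\Pi_N$ for every $\beta$.

The acceptance rate $P$ is the integral of Eq.~\eqref{eq:accd} divided by that of the proposal density. Use Eq.~\eqref{eq:gam} in the denominator, together with
\begin{equation}
\int_0^\infty\! d\Sigma\,\Sigma^{j-1}e^{-E^2/\Sigma-\beta^2\Sigma/4}=2\Big(\frac{2E}\beta\Big)^{j}K_j(\beta E)\,.
\end{equation}
With $c_j=j!\,e^j/j^j$, we find
\begin{align}
P&=\frac{c_\nu\,Q^2Z(Q)\,K_2(\beta Q)}{\beta\int dE\,E^2Z(E)\,K_1(\beta E)}\nonumber\\
&\ge\frac{c_\nu\,G(Q)}{\beta\int dE\,G(E)\,e^{-\beta(E-Q)}}\,,\label{eq:P}
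\end{align}
where we used $K_2\ge K_1$ and defined
\begin{equation}
G(E)=\big[EZ(E)\big]\,\big[E\,e^{\beta E}K_1(\beta E)\big]\,.
\end{equation}

Both brackets have a concavity property. Substituting $z=Ex$ in the first gives
\begin{equation}
EZ(E)=\int_{\sum_iz_i=E}d^{N-1}z\,\Big(\sum_iz_i-\sum_i\frac{m_i^2}{z_i}\Big)_+^{\nu}\,.
\end{equation}
The Borell--Brascamp--Lieb inequality~\cite{BBL} implies the following. If the $\nu$th power of a positive concave function on a convex set is integrated over parallel $l$-dimensional slices, the $(\nu+l)$th root of the result is concave on its support. Hence $[EZ(E)]^{1/(2N-3)}$ is concave for $E>\sum_im_i$. The second bracket is itself concave, because
\begin{equation}\label{eq:K1}
E\,e^{\beta E}K_1(\beta E)=\frac1\beta\int_0^\infty dv\,e^{-v}\sqrt{v(v+2\beta E)}\,.
\end{equation}
A weighted geometric mean of positive concave functions is concave. Thus $G^{1/\mu}$ is concave on its support, with $\mu=2N-2$.

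We now choose $\beta$ so that $G'(Q)/G(Q)=\beta$, using right derivatives. The first bracket contributes a positive constant to $G'/G$. By Eq.~\eqref{eq:K1}, the second contributes a continuous function of $\beta$ that lies between $0$ and $1/(2Q)$. A solution therefore exists.

The tangent line to $G^{1/\mu}$ at $Q$ gives $G(E)\le G(Q)\,[1+\beta(E-Q)/\mu]_+^\mu$. The denominator of Eq.~\eqref{eq:P} is then at most $c_\mu G(Q)$. Since $c_j/\sqrt j$ decreases with $j$,
\begin{equation}\label{eq:eff}
P\ge\frac{c_{N-2}}{c_{2N-2}}\ge\sqrt{\frac{N-2}{2N-2}}\ge\frac12\,.
\end{equation}

This holds from threshold to the massless limit, for any mixture of masses, and the bound tends to $1/\sqrt2$ at large $N$. The parameter $\beta$ is set once for given $Q$ and masses, and an imperfect choice affects only the efficiency. The $s_i$ are generalized inverse Gaussian variables, which can be drawn in uniformly bounded expected time~\cite{Devroye}. An unweighted event thus costs $O(N)$ operations on average, plus the solution of one monotone equation for $r$. Eq.~\eqref{eq:eff} also shows that any set of light-cone fractions is at most twice as probable on phase space as it is for $s/\Sigma$. Tail bounds for independent variables therefore carry over to massive final states.

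The map $\Phi$ is the solution of a differential equation, not an elementary function, and we have not studied it numerically. Nor is it unique, since it can be composed with any symmetric, volume-preserving homeomorphism of the sphere. It would be interesting to know whether this freedom can make the maps at different $N$ compatible in soft and collinear limits. That would place infrared and collinear safety, and not only the kinematics at fixed multiplicity, on a nested sequence of round spheres.

\end{document}
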